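\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Short proofs for the degree and edge statistics of the Buckley--Osthus random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R(d,t)$ be the number of nodes of degree $d$ in the Buckley--Osthus graph with $t$ nodes and $kt$ edges. Grechnikov proved that its expectation equals an explicit multiple of $t$ up to an error $O(1/d)$, for every initial attractiveness $a>0$ and with no restriction on $d$. We give a short proof of this theorem. Once the error is multiplied by the attachment weight, its recurrence becomes a convex combination, and a maximum principle applies. We then prove by a martingale argument that the variance of $R(d,t)$ is at most twice its mean, which sharpens Grechnikov's covariance bound. Finally, we use the maximum principle to recover his formula for the expected number of edges between nodes of two given degrees, with the same constants.
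\end{abstract}

\section{Introduction}

In many large networks, the web among them, the proportion of nodes of degree $d$ decays like a power of $d$. Barab\'asi and Albert \cite{BA} explained this by preferential attachment: the network grows, and new edges favour nodes that already have many. Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} proved a power law with exponent $3$ for a precise version of this process.

Other exponents arise when every node is given an initial attractiveness $a$, as proposed in \cite{DMS} and \cite{DEM}. Buckley and Osthus \cite{BO} established the exponent $2+a$ for integer $a$ and for degrees up to a small power of the number $t$ of nodes.

The usual way to study the expected number of nodes of degree $d$ is through its recurrence in time. For trees, Szyma\'nski \cite{Sz} found this expectation up to an error $O(1)$. For graphs, an error $O(1)$ uniform in $d$ is obtained in \cite{DEHH} and \cite[Chapter 8]{vdH}, and a wide class of models is treated in \cite{ORS}. An error of this size exceeds the main term as soon as $d$ is much larger than $t^{1/(a+2)}$.

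Grechnikov \cite{G} reduced the error to $O(1/d)$, which identifies the main term for all $d=o(t^{1/(a+1)})$. His is the only proof of this estimate that we know; the analogue for directed graphs in \cite{G2} has error $O(d^{-1+\varepsilon})$. It is a double induction, over the nodes and over the edges of each node. The induction hypothesis is a carefully tuned function of the degree and of both time indices, and each step compares its small decrease with the new error terms.

Our first goal is a simpler proof of this theorem. We keep the recurrence of \cite{G}, its linear comparison function and its correction for the unfinished node. The change is that we multiply the error by the exact attachment weight. Each new value is then an average of two old ones, apart from a bounded perturbation at the $k+1$ lowest degrees. The required bound follows from one line of induction and does not depend on time. This is the maximum principle familiar from monotone difference schemes.

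Our second goal is to simplify the accompanying results of \cite{G}. For the covariances we replace the recurrence for pairs of nodes by a general inequality between variance and mean. For the edge counts we replace the hypergeometric estimates and the boundary inductions by another averaging identity. No result of \cite{G} is used in the proofs.

\section{The model and formulation of results}

Fix an integer $k\ge1$ and a real $a>0$. All implied constants depend only on $a$ and $k$. Put
$$
b=ka,\qquad \alpha=a+1,\qquad T_n=\alpha n-1,\qquad A=\alpha\,\frac{\Gamma(b+a+1)}{\Gamma(b)}.
$$
The graph $H_{a,1}^{(n)}$ is grown from the empty graph. At step $n$, vertex $n$ is added and sends one edge. The edge goes to a vertex $i<n$ with probability $(\deg i-1+a)/T_n$, and is a loop with probability $a/T_n$. The Buckley--Osthus graph $H_{a,k}^{(t)}$ is obtained from $H_{a,1}^{(kt)}$ by merging consecutive blocks of $k$ vertices into nodes $1,\dots,t$. Loops and multiple edges are kept, so all degrees are at least $k$.

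Let $R(d,t)$ be the number of nodes of degree $d$ in $H_{a,k}^{(t)}$, and let $r(d,t)=ER(d,t)$. The main theorem is the following.

\begin{theorem}[\cite{G}]
Uniformly in $d\ge k$ and $t\ge1$,
$$
r(d,t)=\frac{\Beta(d-k+ka,a+2)}{\Beta(ka,a+1)}\,t+O\left(\frac1d\right).
$$
The coefficient of $t$ is asymptotic to $Ad^{-2-a}$ as $d\to\infty$.
\end{theorem}

The next result controls the fluctuations.

\begin{theorem}
For $d\ge k$ we have $\var R(d,t)\le 2r(d,t)$ and $r(d,t)=O(d^{-2-a}t)$. Consequently, for $d_1,d_2\ge k$,
$$
\cov(R(d_1,t),R(d_2,t))=O\left((d_1d_2)^{-1-a/2}\,t\right).
$$
\end{theorem}

By the inequality of arithmetic and geometric means, this implies the bound $O\big((d_1^{-2-a}+d_2^{-2-a})t+d_1^{-1}d_2^{-1}\big)$ of \cite[Theorem 2]{G}. Brightwell and Luczak \cite{BL}, who proved concentration for high degrees in the preferential attachment tree, pointed out that the variance should have the order of the mean. We have not found the inequality $\var R\le2r$ in the literature. Chebyshev's inequality now gives the concentration statement of \cite{G}.

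\begin{corollary}
Let $d=d(t)\ge k$ and $\omega(t)\to\infty$. With probability tending to $1$,
$$
\left|R(d,t)-\frac{\Beta(d-k+ka,a+2)}{\Beta(ka,a+1)}\,t\right|\le\left(\sqrt{d^{-2-a}t}+d^{-1}\right)\omega(t).
$$
\end{corollary}

Let $X(d_1,d_2,t)$ be the number of edges between $v$ and $v'$, summed over all ordered pairs of distinct nodes with $\deg v=d_1$ and $\deg v'=d_2$.

\begin{theorem}[\cite{G}]
Let $d_1,d_2\ge k$, and put $x=d_1-k+b$, $y=d_2-k+b$. Then $EX(d_1,d_2,t)=c_X(d_1,d_2)t+O(1)$, where
$$
c_X(d_1,d_2)=\frac{bA\,\Gamma(x)\Gamma(y)\Gamma(x+y+3)}{\Gamma(x+2)\Gamma(y+2)\Gamma(x+y+a+2)}
\left(1+\frac{\theta(x,y)\,(x+1)(y+1)}{(x+y+1)(x+y+2)}\right)
$$
and
$$
-4+\frac2{1+b}\le\theta(x,y)\le\Theta:=a\,\frac{\Gamma(b+1)\Gamma(2b+a+3)}{\Gamma(2b+2)\Gamma(b+a+2)}.
$$
In particular,
$$
c_X(d_1,d_2)=bA\,\frac{(d_1+d_2)^{1-a}}{d_1^2d_2^2}\left(1+O\left(\frac1{d_1}+\frac1{d_2}+\frac{d_1d_2}{(d_1+d_2)^2}\right)\right).
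$$
\end{theorem}

\begin{theorem}[\cite{G}]
For $d_1,d_2\ge k$ and $\lambda>0$,
$$
\Pr\left(|X(d_1,d_2,t)-EX(d_1,d_2,t)|\ge\lambda(d_1+d_2)\sqrt{kt}\right)\le2e^{-\lambda^2/8}.
$$
\end{theorem}

The original proof of Theorem 4 is already short. We include it only for completeness.

\section{Proof of Theorem 1}

We write $[P]$ for the indicator of a statement $P$, and $\{\xi\}$ for the fractional part of $\xi$. Time is measured in edges. Edge $n$ leaves node $\lceil n/k\rceil$; call its head $\gamma_n$. Let $\FF_n$ be the $\sigma$-field generated by $\gamma_1,\dots,\gamma_n$. Among the first $n$ edges, let $I_n(v)$ enter $v$ and let $\ell_n(v)$ leave $v$; the latter number is deterministic. Summing the attachment probabilities over a block gives
\begin{equation}\label{rule}
\Pr(\gamma_n=v\mid\FF_{n-1})=\frac{I_{n-1}(v)+a\,\ell_n(v)}{T_n}.
\end{equation}
Node $v$ is \emph{complete} at time $n$ if $kv\le n$. Its \emph{weight} is then $I_n(v)+b=\deg v-k+b$. Thus edge $n$ hits a complete node of weight $x$ with probability $x/T_n$, and it is a loop with probability $O(1/n)$.

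Weights lie in $W=\{b,b+1,\dots\}$. Functions on $W$ are extended by zero at $b-1$. Put
$$
\delta(x)=[x=b],\qquad Lf(x)=(x-1)f(x-1)-xf(x).
$$
Let $u_n(x)$ be the expected number of complete nodes of weight $x$ at time $n$. Then $u_0=0$ and
\begin{equation}\label{urec}
u_n=u_{n-1}+\frac{Lu_{n-1}}{T_n}+[k\mid n]\,\pi_n,
\end{equation}
where $\pi_n$ is the distribution of the weight of node $n/k$ at time $n$. This weight is $b$ plus the number of loops at that node. Hence $\pi_n-\delta$ is $O(1/n)$ and vanishes for $x>b+k$.

The coefficient in Theorem 1 is the value at $x=d-k+b$ of
$$
c(x)=\frac{A\,\Gamma(x)}{\Gamma(x+a+2)}\sim Ax^{-2-a}.
$$
We have $(b+\alpha)c(b)=\alpha$, and $(x+\alpha)c(x)=(x-1)c(x-1)$ for $x>b$. In other words,
\begin{equation}\label{ceq}
Lc=\alpha(c-\delta).
\end{equation}
Define the error by
$$
e_n=u_n-\frac{T_{n+1}}{k\alpha}\,c+\left\{\frac nk\right\}\delta;
$$
the last term counts the unfinished node fractionally. Since $T_{n+1}-T_n=\alpha$ and $\{n/k\}-\{(n-1)/k\}=1/k-[k\mid n]$, equations (\ref{urec}) and (\ref{ceq}) give
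\begin{equation}\label{erec}
e_n=e_{n-1}+\frac{Le_{n-1}+\varepsilon_n}{T_n},\qquad
\varepsilon_n=[k\mid n]\,T_n(\pi_n-\delta)-\left\{\frac{n-1}k\right\}L\delta.
\end{equation}
Here $\varepsilon_n(x)$ is uniformly bounded and vanishes for $x>b+k$.

Now multiply (\ref{erec}) by $x$. For $z_n(x)=xe_n(x)$ and $p=x/T_n$ we obtain
\begin{equation}\label{avg}
z_n(x)=(1-p)\,z_{n-1}(x)+p\,\big(z_{n-1}(x-1)+\varepsilon_n(x)\big).
\end{equation}
Let $h(x)=1+\min\{x-b,k\}$, so that $h(b-1)=0$ and $h(x)-h(x-1)=[x\le b+k]$ on $W$. We claim that, for a large constant $K\ge\sup|\varepsilon_n(x)|$,
\begin{equation}\label{claim}
|z_n(x)|\le Kh(x)\qquad(n\ge0,\ x\in W).
\end{equation}

Fix $n_0\ge1$ such that $2b+n\le T_n$ for all $n\ge n_0$. If $x>b+n$, then $u_n(x)=0$, so $z_n(x)=O(x^2c(x))=O(1)$. Only finitely many other pairs $(n,x)$ have $n<n_0$. Choose $K$ so that (\ref{claim}) holds in both of these cases. In the remaining case $0\le p\le1$, and induction on $n$ in (\ref{avg}) gives
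$$
|z_n(x)|\le(1-p)Kh(x)+pK\big(h(x-1)+[x\le b+k]\big)=Kh(x).
$$

This proves (\ref{claim}), and so $e_n(x)=O(1/x)$. For $n=kt$ and $x=d-k+b$, which has the same order as $d$, we conclude that
$$
r(d,t)=\left(t+\frac a{k\alpha}\right)c(x)+e_{kt}(x)=c(x)t+O\left(\frac1d\right).
$$
Theorem 1 follows. \qed

\section{Proof of Theorem 2}

We first show that, for some constant $M$,
\begin{equation}\label{upper}
u_n(x)\le MT_{n+1}c(x)\qquad(n\ge0,\ x\in W).
\end{equation}
This is trivial for $x>b+n$. For large $M$ it holds when $x\le b+k$, because $u_n(x)\le n$, and it holds for the finitely many other pairs with $n<n_0$. In the remaining case $x\le T_n$ and $\pi_n(x)=0$. Then (\ref{urec}), induction on $n$ and (\ref{ceq}) give
\begin{multline*}
u_n(x)=\left(1-\frac x{T_n}\right)u_{n-1}(x)+\frac{x-1}{T_n}\,u_{n-1}(x-1)\\
\le M\big(T_nc(x)+Lc(x)\big)=MT_{n+1}c(x).
\end{multline*}
In particular, $r(d,t)=O(d^{-2-a}t)$.

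For the variance, write $R(d,t)=\sum_{v=1}^tJ_v$, where $J_v=[I_{kt}(v)=d-k]$. We compare the Doob martingale of the sum, which was used for degree counts in \cite{BRST}, with the Doob martingales of the summands. Let $\Delta_{n,v}=E(J_v\mid\FF_n)-E(J_v\mid\FF_{n-1})$.

By (\ref{rule}), each sequence $(I_n(v))_n$ is a Markov chain with respect to $(\FF_n)$. So $E(J_v\mid\FF_n)$ is a function of $I_n(v)$ alone. Given $\FF_{n-1}$, it therefore depends only on whether $\gamma_n=v$. Thus, for fixed $n$,
$$
\Delta_{n,v}=\eta_v\big([\gamma_n=v]-p_v\big),\qquad p_v=\Pr(\gamma_n=v\mid\FF_{n-1}),
$$
with $\FF_{n-1}$-measurable coefficients $\eta_v$. It follows that $\sum_v\Delta_{n,v}$ is $\eta_{\gamma_n}$ minus its conditional mean. Using $(\eta_v-\eta_{v'})^2\le2\eta_v^2+2\eta_{v'}^2$, we get
\begin{multline*}
E\bigg(\Big(\sum_v\Delta_{n,v}\Big)^2\,\bigg|\,\FF_{n-1}\bigg)=\sum_{v<v'}p_vp_{v'}(\eta_v-\eta_{v'})^2\\
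\le2\sum_vp_v(1-p_v)\eta_v^2=2\sum_vE(\Delta_{n,v}^2\mid\FF_{n-1}).
\end{multline*}
Take expectations and sum over $n\le kt$. Martingale increments are orthogonal, so
$$
\var R(d,t)\le2\sum_v\var J_v\le2\sum_vEJ_v=2r(d,t).
$$
The covariance bound follows from the Cauchy--Schwarz inequality. \qed

\section{Proof of Theorem 3}

For a function on $W^2$, let $\LL$ be the sum of $L$ acting on each variable:
$$
\LL f(x,y)=(x-1)f(x-1,y)+(y-1)f(x,y-1)-(x+y)f(x,y),
$$
where $f$ is zero outside $W^2$. Put
$$
s(x)=\frac{(x-1)c(x-1)}\alpha,\qquad\sigma(x,y)=s(x)\delta(y)+s(y)\delta(x).
$$
The analogue of (\ref{ceq}) is
\begin{equation}\label{Ceq}
\LL C=\alpha(C-\sigma).
\end{equation}
It determines a symmetric function $C$ by recursion on $x+y$, starting from $C(b,b)=0$. As in \cite{G}, we take $c_X(d_1,d_2)=C(x,y)$.

We begin with the bounds on $\theta$. Define $\psi$ on $W^2$ by
$$
C(x,y)=\frac{bA\,\Gamma(x+y+1)}{xy\,\Gamma(x+y+a+2)}\,\psi(x,y).
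$$
For $x\ge b+1$, give $\psi$ the boundary values
$$
\psi(x,b-1)=\psi(b-1,x)=\frac{x+b}b\,G(x),\qquad
G(x)=\frac{\Gamma(x+1)\Gamma(x+a+b+1)}{\Gamma(x+a+1)\Gamma(x+b+1)}.
$$
Multiplying (\ref{Ceq}) by $xy\,\Gamma(x+y+a+1)/(bA\,\Gamma(x+y+1))$ turns it into
\begin{equation}\label{avg2}
\psi(x,y)=\frac x{x+y}\,\psi(x-1,y)+\frac y{x+y}\,\psi(x,y-1)
\end{equation}
for $(x,y)\in W^2\setminus\{(b,b)\}$; the boundary values account for the term $\alpha\sigma$. The function
$$
q(x,y)=\frac{(x+y+1)(x+y+2)}{(x+1)(y+1)}=(x+y+1)\left(\frac1{x+1}+\frac1{y+1}\right)
$$
also satisfies (\ref{avg2}). The function $\theta$ of the theorem is $\psi-q$, so it satisfies (\ref{avg2}) too. By induction on $x+y$, each of its values is a convex combination of
$$
\theta(b,b)=-q(b,b)=-4+\frac2{1+b}
$$
and of the numbers
$$
\theta(x,b-1)=\frac{x+b}b\,\big(G(x)-1\big)-\frac{x+b}{x+1},\qquad x\ge b+1.
$$
It suffices to bound the latter. Since $(\log\Gamma)''(z)=\sum_{j\ge0}(z+j)^{-2}$,
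$$
\log G(x)=\int_0^a\!\int_0^b\sum_{j\ge1}\frac1{(x+j+\xi+\zeta)^2}\,d\zeta\,d\xi.
$$
So $G$ is decreasing and $0\le\log G(x)\le ab/x$. For $x\ge b+1$ this gives $0\le G(x)-1\le G(x)\log G(x)\le G(b+1)\,ab/x$. Hence
$$
\theta(b,b)<-2\le\theta(x,b-1)\le2aG(b+1)\le\frac{2b+a+2}{b+1}\,aG(b+1)=\Theta.
$$
This proves the bounds on $\theta$. The asymptotic formula for $c_X$ follows from $\Gamma(z+\xi)/\Gamma(z)=z^\xi(1+O(1/z))$ for fixed $\xi$. Since $xy\ge b(x+y)/2$, it also shows that $C(x,y)=O((x+y)^{-1-a})$. The same bound clearly holds for $\sigma$.

We turn to the expectation. Let $f_n(x,y)$ be the expected number of edges at time $n$, summed over ordered pairs of distinct complete nodes of weights $x$ and $y$. Then $EX(d_1,d_2,t)=f_{kt}(x,y)$. No new edge joins two nodes that are already complete, so
$$
f_n=f_{n-1}+\frac{\LL f_{n-1}}{T_n}+[k\mid n]\,\rho_n,\qquad\rho_n(x,y)=g_n(x,y)+g_n(y,x).
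$$
Here $g_n(x,y)$ is the expected number of edges from node $n/k$ to older nodes whose head has weight $x$ and whose tail has weight $y$ at time $n$. We claim that, uniformly in $x$ and $y$,
\begin{equation}\label{source}
g_n(x,y)=s(x)\delta(y)+O(1/n).
\end{equation}

Fix an edge $m$ with $n-k<m\le n$. Let $S_w$ be the event that its head is a complete node of weight $w$ at time $m-1$. By (\ref{claim}),
$$
\Pr(S_w)=\frac{w\,u_{m-1}(w)}{T_m}=\frac{w\,c(w)}{k\alpha}+O\left(\frac1n\right).
$$
Edge $m$ is counted in $g_n(x,y)$ precisely when $y=b$ and $S_{x-1}$ occurs, unless one of two exceptional events happens:
\begin{itemize}
\item node $n/k$ has a loop;
\item $S_w$ occurs for some $w\in W$ with $x-k\le w\le x-1$, and one of the edges $m+1,\dots,n$ hits $\gamma_m$ again.
\end{itemize}
The first has probability $O(1/n)$. By (\ref{upper}), the second has probability $\sum_wO(wc(w))\cdot O(w/n)=O(1/n)$. Summing over the $k$ values of $m$ proves (\ref{source}).

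Now set
$$
\tilde e_n=f_n-\frac{T_{n+1}}{k\alpha}\,C+\left\{\frac nk\right\}\sigma.
$$
The calculation that gave (\ref{erec}), with (\ref{Ceq}) in place of (\ref{ceq}), yields
$$
\tilde e_n=\tilde e_{n-1}+\frac{\LL\tilde e_{n-1}+\tilde\varepsilon_n}{T_n},\qquad
\tilde\varepsilon_n=[k\mid n]\,T_n(\rho_n-\sigma)-\left\{\frac{n-1}k\right\}\LL\sigma.
$$
By (\ref{source}) and the bound on $\sigma$, we have $|\tilde\varepsilon_n|\le K'$ for a constant $K'$.

Put $\beta=2\min\{1,b\}$. We show that $|\tilde e_n|\le M'$ for a large constant $M'\ge K'/\beta$. If $x+y>2b+n$, then $f_n(x,y)=0$, and the bounds on $C$ and $\sigma$ suffice. Finitely many other triples $(n,x,y)$ have $n<n_0$. In the remaining case $x+y\le T_n$, so the values of $\tilde e_{n-1}$ on $W^2$ enter the recurrence with nonnegative coefficients. Their sum is
$$
1-\frac{x+y-[x>b](x-1)-[y>b](y-1)}{T_n}\le1-\frac\beta{T_n}.
$$
By induction, $|\tilde e_n(x,y)|\le(1-\beta/T_n)M'+K'/T_n\le M'$. Taking $n=kt$ gives $EX(d_1,d_2,t)=C(x,y)t+O(1)$. \qed

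\section{Proof of Theorem 4}

We follow \cite{G}. The Azuma--Hoeffding inequality \cite{Az,Ho} states that a martingale $Y_0,\dots,Y_N$ with increments bounded in absolute value by $D$ satisfies
$$
\Pr\big(|Y_N-Y_0|\ge\lambda D\sqrt N/2\big)\le2e^{-\lambda^2/8}.
$$
Let $X=X(d_1,d_2,t)$, $Y_n=E(X\mid\FF_n)$ and $N=kt$. It is enough to check that we may take $D=2(d_1+d_2)$.

Fix $\gamma_1,\dots,\gamma_{n-1}$ and two possible values $v\ne v'$ of $\gamma_n$. In the sequence of heads, replace $v$ and $v'$ by one common symbol. The rule (\ref{rule}) is additive over nodes, so the resulting sequence has the same conditional distribution for both values of $\gamma_n$. This sequence determines the contribution to $X$ of the edges that avoid $v$ and $v'$. The other edges contribute between $0$ and $2(d_1+d_2)$, because each of $v,v'$ accounts for at most $d_1$ as the first node of a pair and at most $d_2$ as the second. So any two possible values of $Y_n$ differ by at most $D$. Since $Y_{n-1}$ is an average of these values, $|Y_n-Y_{n-1}|\le D$. \qed

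\end{document}
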